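\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Degenerate/singular parabolic equations without convexity]{Sharp $C^{1,\alpha}$-regularity for degenerate/singular fully nonlinear parabolic equations without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove interior $C^{1,\alpha}$-estimates for viscosity solutions of
$$u_t=|Du|^{\gamma}F(x,t,D^2u)+f,\qquad \gamma>-1,$$
where $f$ is bounded and continuous and $F$ is any uniformly elliptic operator with continuous coefficients. Every spatial exponent $\alpha<\min\{\bar\alpha,1/(1+\gamma)\}$ is reached, where $\bar\alpha\le1$ is the exponent of the elliptic equations $F(x_0,t_0,D^2w)=0$. In contrast with the elliptic theory, the exponent $1/(1+\gamma)$ can fail for continuous $f$, even when $F$ is the Laplacian. The proof combines a blow-up argument with a Bernstein-type estimate obtained by doubling both space and time.
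\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
We study the H\"older continuity of the gradient of viscosity solutions of
\begin{equation}\label{eq:main}
u_t=|Du|^{\gamma}F(x,t,D^2u)+f,
\end{equation}
where $\gamma>-1$ and $F$ is uniformly elliptic. Lee, Lee, and Yun \cite{LLY24} obtained an interior $C^{1,\alpha}$-estimate, for some small $\alpha>0$, when $F=F(M)$ is convex and of class $C^{1,1}$. (The published version allows convex or concave operators of class $C^{1,\kappa}$.) These assumptions exclude the Isaacs operators of two-player stochastic games. Our purpose is to remove both assumptions and to find the sharp range of $\alpha$.

We use only uniform ellipticity \ref{F1} and continuity of the coefficients \ref{F2}; see Section~\ref{sec:prelim}. We call a pair $(\bar\alpha,\bar C)$ \emph{admissible} for $F$ if the elliptic equations $F(x_0,t_0,D^2w)=0$ have interior $C^{1,\bar\alpha}$-estimates with constant $\bar C$ (Definition~\ref{def:adm}). Every $F$ has an admissible pair depending only on $n$, $\lambda$, and $\Lambda$. For convex or concave $F$ one can take $\bar\alpha=1$.

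\begin{theorem}\label{thm:main}
Let $\gamma>-1$, let $F$ satisfy \ref{F1} and \ref{F2}, and let $(\bar\alpha,\bar C)$ be admissible for $F$. Let $u$ be a bounded viscosity solution of \eqref{eq:main} in $Q_1$, where $f$ is bounded and continuous. Fix
$$0<\alpha<\min\Big\{\bar\alpha,\frac1{1+\gamma}\Big\}\quad\text{and}\quad \alpha\le\alpha'<\bar\alpha,$$
and put
$$\theta_1\coloneqq\min\Big\{\frac{\alpha}{2-\alpha\gamma},\frac{\alpha'}2\Big\},\qquad
\theta_2\coloneqq\min\Big\{\frac{1+\alpha}{2-\alpha\gamma},\frac{1+\alpha'}2\Big\}.$$
Then $u$ is differentiable in $x$, and for all $(x,t),(y,s)\in Q_{1/2}$ we have $|Du(x,t)|\le C$ and
\begin{equation}\label{eq:mainest}
|Du(x,t)-Du(y,s)|\le C\big(|x-y|^{\alpha}+|t-s|^{\theta_1}\big),\qquad |u(x,t)-u(x,s)|\le C|t-s|^{\theta_2}.
\end{equation}
The constant $C$ depends only on $n$, $\lambda$, $\Lambda$, $\gamma$, $\omega$, $\bar\alpha$, $\bar C$, $\alpha$, $\alpha'$, $\|u\|_{L^\infty(Q_1)}$, and $\|f\|_{L^\infty(Q_1)}$.
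\end{theorem}

If $\gamma\le0$, if $\alpha$ is small, or if $\bar\alpha=1$, then $\alpha'$ can be chosen so that both minima equal their first entries, which are the time exponents of \cite{LLY24}. Thus the conclusion of \cite[Theorem 1.1]{LLY24} holds for every uniformly elliptic $F$. For convex or concave $F$, any spatial exponent below $\min\{1,1/(1+\gamma)\}$ is allowed.

When $F=F(M)$, solutions of $F(D^2w)=0$ are stationary solutions of \eqref{eq:main} with $f=0$. Hence $\alpha$ cannot exceed the best elliptic exponent, which may be less than $1$ by \cite{NV13}. The other restriction on $\alpha$ is also necessary, including the strict inequality.

\begin{theorem}\label{thm:example}
Let $\gamma>-1$ and $\alpha_*\coloneqq\min\{1,1/(1+\gamma)\}$. There exist $u,f\in C(\overline{Q_1})$ such that $u$ is a viscosity solution of $u_t=|Du|^\gamma\Delta u+f$ in $Q_1$ and $u(\cdot,0)\notin C^{1,\alpha_*}(B_r)$ for every $r\in(0,1)$.
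\end{theorem}

For $\gamma>0$, the endpoint is recovered when the source term is more regular.

\begin{theorem}\label{thm:endpoint}
Let $\gamma\ge0$, let $F=F(M)$ satisfy \ref{F1}, and let $f$ be Lipschitz continuous in $(x,t)$. If $u$ is a bounded viscosity solution of \eqref{eq:main} in $Q_1$, then
\begin{equation}\label{eq:timelip}
|u(x,t)-u(x,s)|\le C|t-s|\quad\text{for all }(x,t),(x,s)\in Q_{1/2},
\end{equation}
where $C$ depends only on $n$, $\lambda$, $\Lambda$, $\gamma$, $\|u\|_{L^\infty(Q_1)}$, and the Lipschitz norm of $f$. If, in addition, $F$ has an admissible pair with $\bar\alpha>1/(1+\gamma)$, then
\begin{equation}\label{eq:endpoint}
|Du(x,t)-Du(y,s)|\le C\big(|x-y|^{\frac1{1+\gamma}}+|t-s|^{\frac1{2+\gamma}}\big)\quad\text{for all }(x,t),(y,s)\in Q_{1/2},
\end{equation}
where $C$ depends also on $\bar\alpha$ and $\bar C$.
\end{theorem}

We now compare these statements with earlier work, beginning with the elliptic equation $|Du|^\gamma F(D^2u)=f$ for $\gamma>0$. Imbert and Silvestre \cite{IS13} proved $C^{1,\alpha}$-estimates for general $F$. Ara\'ujo, Ricarte, and Teixeira \cite{ART15} showed that every $\alpha<\bar\alpha$ with $\alpha\le1/(1+\gamma)$ is allowed when $f$ is bounded. By Theorems~\ref{thm:main} and~\ref{thm:example}, the parabolic range is the same except that the value $1/(1+\gamma)$ is lost.

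For the quasilinear equation $u_t=|Du|^\gamma\Delta_p^Nu$, gradient H\"older estimates are due to Jin and Silvestre \cite{JS17} and to Imbert, Jin, and Silvestre \cite{IJS19}. Source terms were added in \cite{Att20,AR20}. The time derivative was bounded in \cite{LLYZ25} for $\gamma>0$ and in \cite{LY26} for $\gamma=0$.

For \eqref{eq:main} itself, the two closest results after \cite{LLY24} both concern $F=F(M)$. Lee, Lian, Yun, and Zhang \cite{LLYZ25} proved \eqref{eq:timelip} and \eqref{eq:endpoint} when $\gamma>0$, $f=0$, and $F$ is convex or concave, with no smoothness assumption on $F$. Theorem~\ref{thm:endpoint} contains this interior result. Wang \cite{Wan26} treated nonconvex $F$ and bounded $f$, and reached any prescribed $\alpha<1$, provided that $|\gamma|+(\Lambda/\lambda-1)$ is small in terms of $n$ and $\alpha$. Since $\bar\alpha$ can be taken close to $1$ when $\Lambda/\lambda$ is close to $1$ (see \cite{LY24}), Theorem~\ref{thm:main} contains this result. For nonconvex $F$ and $\gamma\ne0$ outside this perturbative regime, we are not aware of an earlier proof that $Du$ is continuous.

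Let us describe the proof. The arguments of \cite{LLY24,LLYZ25} differentiate a regularized equation, and convexity supplies the classical solutions which this requires. Without convexity such solutions need not exist, so we work directly with viscosity solutions. We argue by blow-up, in the manner of Simon \cite{Sim97} and Serra \cite{Ser15}. If the estimate fails, we obtain a non-affine ancient solution of a homogeneous equation whose time slices are within $CR^{1+\alpha}$ of an affine function on every ball of radius $R\ge1$. The main point is that such a solution does not depend on time (Theorem~\ref{thm:ancient}). The cutting lemma of \cite{IS13} and the elliptic estimate then force it to be affine. The idea of reaching the elliptic theory by controlling $u_t$ comes from \cite{LLYZ25}.

To control $u_t$, we maximize $u(x,t)-u(y,s)-\Phi(x,t,y,s)$ with $t$ and $s$ independent. If $\Phi_t>0$, the equation forces the Hessian at $(x,t)$ to have a positive eigenvalue. A matrix inequality of Ishii--Lions type \cite{IL90} turns this into a quadratic gain (Lemma~\ref{lem:twopoint}), which plays the role of the term $|D^2u|^2$ in the Bernstein method. For gradient bounds, a viscosity form of that method goes back to Barles \cite{Bar91}. When $\gamma\ge0$, our $\Phi$ is modeled on the Legendre transform of the gradient term in the auxiliary function of \cite{LLYZ25}. When $\gamma<0$, the gain does not absorb the error caused by a cutoff function, and we do not prove a local bound for $u_t$. We argue in the whole space instead, using that an ancient solution as above moves slowly wherever its slope is large.

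Section~\ref{sec:prelim} contains the notation, the hypotheses, and the tools from viscosity theory. In Section~\ref{sec:uniform} we prove compactness estimates which are uniform with respect to the slope. Section~\ref{sec:time} treats the time derivative and ancient solutions. The proofs of the three theorems are completed in Section~\ref{sec:blowup}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notations}
\begin{enumerate}[label=(\roman*)]
\item Points and sets: We write $X=(x,t)$, $Y=(y,s)$, $O=(0,0)$, and $Q_r=B_r\times(-r^2,0]$. The distance $|X-Y|$ is Euclidean.
\item Matrices: $\mathcal S^n$ is the space of symmetric $n\times n$ matrices with the operator norm. For $0<\lambda\le\Lambda$, the Pucci operators $\mathcal M^+(M)$ and $\mathcal M^-(M)$ are the supremum and the infimum of $\tr(AM)$ over $\lambda I\le A\le\Lambda I$.
\item Exponents: We set $\gamma_\pm\coloneqq\max\{\pm\gamma,0\}$ and $\beta\coloneqq3+\frac1{1+\gamma}$. Note that $\gamma_-<1$.
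\item Slope and excess: For a continuous function $u$, we define
\begin{align*}
P_u(X,r)&\coloneqq\sum_{i=1}^n\frac{u(x+re_i,t)-u(x-re_i,t)}{2r}\,e_i,\\
E_u(X,r)&\coloneqq\osc_{y\in\overline{B_r(x)}}\big(u(y,t)-P_u(X,r)\cdot y\big).
\end{align*}
\end{enumerate}
Both $P_u$ and $E_u$ involve a single time slice. They are continuous in $X$ and under locally uniform convergence of $u$. The excess is unchanged when an affine function of $x$ is added to $u$, and it vanishes on affine functions. For $\rho\le r$ we have $|P_u(X,\rho)-P_u(X,r)|\le\sqrt n\,E_u(X,r)/(2\rho)$. Summing over dyadic radii, we see that if $E_u(X,r)\le Kr^{1+\alpha}$ for all $r\in[r_1,r_2]$, then
\begin{equation}\label{eq:slopes}
|P_u(X,r_1)-P_u(X,r_2)|\le C(n,\alpha)Kr_2^\alpha.
\end{equation}

\subsection{Hypotheses on $F$}
We consider $F:Q_1\times\mathcal S^n\to\R$ with the following properties.
\begin{enumerate}[label=\textnormal{(F\arabic*)}]
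\item\label{F1} $F$ is continuous, $F(X,0)=0$, and
$$\mathcal M^-(M-N)\le F(X,M)-F(X,N)\le\mathcal M^+(M-N).$$
\item\label{F2} There is a nondecreasing function $\omega$ with $\omega(0+)=0$ such that
$$|F(X,M)-F(Y,M)|\le\omega(|X-Y|)\|M\|.$$
\end{enumerate}

\begin{definition}[Admissible pairs]\label{def:adm}
Let $\bar\alpha\in(0,1]$ and $\bar C>0$. The pair $(\bar\alpha,\bar C)$ is \emph{admissible} for $F$ if, for each $X_0\in Q_1$, every viscosity solution $w\in C(\overline{B_1})$ of $F(X_0,D^2w)=0$ in $B_1$ satisfies
$$\|w\|_{C^{1,\bar\alpha}(\overline{B_{1/2}})}\le\bar C\|w\|_{L^\infty(B_1)}.$$
\end{definition}

Under \ref{F1} alone, a pair depending only on $n,\lambda,\Lambda$ is admissible \cite[Corollary 5.7]{CC95}. If $F$ is convex or concave in $M$, we can take $\bar\alpha=1$ \cite[Theorem 6.6]{CC95}.

Since the estimate is linear in $w$, a pair which is admissible for $G=G(M)$ is admissible for $aG(b\,\cdot)$ whenever $a,b>0$. Admissibility also passes to locally uniform limits $G_k\to G$ of operators satisfying \ref{F1}. Indeed, given a solution $w$ for $G$, solve $G_k(D^2w_k)=0$ in $B_1$ with $w_k=w$ on $\partial B_1$ by Perron's method \cite{CIL92}. The global modulus of continuity, stability, and uniqueness \cite[Propositions 4.14 and 2.9, Corollary 5.4]{CC95} give $w_k\to w$ uniformly, so $w$ inherits the estimate.

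We also need the cutting lemma, in the following form.

\begin{lemma}[{\cite[Lemma 6]{IS13}}]\label{lem:cut}
Let $G=G(M)$ satisfy \ref{F1}. Suppose that a continuous function $w$ satisfies the viscosity inequalities for $G(D^2w)=0$ whenever the test function has nonzero gradient at the contact point. Then $w$ is a viscosity solution of $G(D^2w)=0$.
\end{lemma}

\subsection{Viscosity solutions and doubling of variables}
Solutions and source terms are continuous throughout. The equation is tested only at interior points, and estimates extend to the final time by continuity. If $\gamma=0$, then $|p|^\gamma$ means $1$ for all $p$.

\begin{definition}[Viscosity solutions]\label{def:visc}
A continuous function $u$ is a \emph{subsolution} of \eqref{eq:main} if the following conditions hold at each interior point $X_0=(x_0,t_0)$.
\begin{enumerate}[label=(\alph*)]
\item If $\varphi\in C^2$ touches $u$ from above at $X_0$, with $D\varphi(X_0)\neq0$ in the case $\gamma<0$, then $\varphi_t\le|D\varphi|^\gamma F(X_0,D^2\varphi)+f$ at $X_0$.
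\item If $\psi(t)+L|x-x_0|^\beta$ touches $u$ from above at $X_0$, where $\psi\in C^2$ and $L>0$, then $\psi'(t_0)\le f(X_0)$.
\end{enumerate}
It is a \emph{supersolution} if $-u$ is a subsolution for the operator $-F(X,-M)$ and the source $-f$. It is a \emph{solution} if it is both.
\end{definition}

The two conditions give the following fact. If $\psi(t)+L|x-y|^\beta$ touches a subsolution from above at $(x,t)$, then
\begin{equation}\label{eq:radial}
\psi'(t)\le C(n,\Lambda,\gamma)L^{1+\gamma}|x-y|^{2+2\gamma}+f(x,t).
\end{equation}

\begin{remark}
For $\gamma\ge0$, (b) follows from (a), and Definition~\ref{def:visc} is the usual one. For $\gamma<0$, the functions in (b) are among the test functions of Ohnuma and Sato \cite{OS97}. The definition of \cite{Dem11}, also used in \cite{LLY24,Wan26}, requires instead that $\psi'(t_0)\le f(X_0)$ whenever $m(x)\coloneqq\sup_{|t-t_0|<\delta}(u(x,t)-\psi(t))$ is constant near $x_0$ and $m(x_0)$ is attained at $t_0$.

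This implies (b) by a standard argument. Suppose that (b) fails, and make the contact strict. For $y$ near $x_0$, the maximum points $(x,t)$ of $u-\psi-L|x-y|^\beta$ in a fixed small cylinder are near $X_0$. They satisfy $x=y$, since otherwise (a) would give \eqref{eq:radial}. Hence $|m(x)-m(y)|\le L|x-y|^\beta$ near $x_0$, so $m$ is constant there, a contradiction. Our results therefore apply under each of these definitions.
\end{remark}

For $r\le1$, the change $u\mapsto r^{-1}u(x_0+rx,t_0+r^2t)$ preserves the form of \eqref{eq:main}, the hypotheses, and the admissible pairs. By covering, we may thus change the radii of the cylinders in any interior estimate.

Subtracting an affine function leads to the equation
\begin{equation}\label{eq:shift}
v_t=a_q(Dv)F(X,D^2v)+f,\qquad a_q(p)\coloneqq\Big(\frac{|q+p|}{1+|q|}\Big)^\gamma,\quad q\in\R^n.
\end{equation}
By definition, this means that $v+q\cdot x$ solves \eqref{eq:main} with the operator $(1+|q|)^{-\gamma}F$.

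\begin{lemma}[Stability]\label{lem:stab}
Let $v_k$ solve \eqref{eq:shift} with data $q_k,F_k,f_k$, where $F_k$ satisfies \ref{F1}. Suppose that $v_k\to v$, $F_k\to G=G(M)$, and $f_k\to0$ locally uniformly. If $q_k\to q$, then $v_t=a_q(Dv)G(D^2v)$. If $|q_k|\to\infty$, then $v_t=G(D^2v)$.
\end{lemma}

\begin{proof}
Make the contact strict and pass to the limit at nearby contact points. In the first case, apply this to $v_k+q_k\cdot x$, and use \eqref{eq:radial} to verify (b). In the second case, $a_{q_k}\to1$ locally uniformly, and $q_k+D\varphi\ne0$ near the contact point for each test function $\varphi$ and all large $k$.
\end{proof}

\begin{lemma}[Theorem on sums]\label{lem:sums}
Let $u$ solve \eqref{eq:main}, and let $u(X)-u(Y)-\Phi(X,Y)$ have an interior local maximum at $(X,Y)$, where $\Phi$ is $C^2$. At this point, put $p=D_x\Phi$ and $\tilde p=-D_y\Phi$, and let $H(\xi,\zeta)$ be the quadratic form of the Hessian of $\Phi$ in $(x,y)$. If $\gamma<0$, assume $p,\tilde p\ne0$. Then, for each $\varepsilon>0$, there are $M_x,M_y\in\mathcal S^n$ such that
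\begin{gather*}
M_x\xi\cdot\xi-M_y\zeta\cdot\zeta\le H(\xi,\zeta)+\varepsilon(|\xi|^2+|\zeta|^2)\quad\text{for all }\xi,\zeta\in\R^n,\\
\Phi_t\le|p|^\gamma F(X,M_x)+f(X),\qquad-\Phi_s\ge|\tilde p|^\gamma F(Y,M_y)+f(Y).
\end{gather*}
\end{lemma}

\begin{proof}
Apply \cite[Theorem 3.2]{CIL92} in $\R^{n+1}\times\R^{n+1}$ with a sufficiently small parameter, and keep the spatial blocks of the two matrices. The equation is continuous near the gradients $p$ and $\tilde p$, so the viscosity inequalities hold for the limiting jets.
\end{proof}

\section{Estimates independent of the slope}\label{sec:uniform}
In this section, $F$ satisfies \ref{F1}. Constants depend only on $n,\lambda,\Lambda,\gamma$, and on the bound $K$ where it appears.

\subsection{Oscillation estimates in time}
The first lemma is a scaled form of the barrier argument in \cite[Section 4]{IJS19} and \cite[Section 4]{LLY24}.

\begin{lemma}\label{lem:barrier}
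Let $u\in C(\overline{B_r(x_0)}\times[t_1,t_2])$ solve \eqref{eq:main}. Suppose that $p\in\R^n$ and $\mu>0$ satisfy
$$\osc_{x\in\overline{B_r(x_0)}}\big(u(x,t)-p\cdot x\big)\le\mu r\quad\text{for all }t\in[t_1,t_2].$$
Then
$$|u(x_0,t_2)-u(x_0,t_1)|\le9\mu r+\Big(C\frac\mu r(|p|+\mu)^\gamma+\|f\|_{L^\infty}\Big)(t_2-t_1).$$
\end{lemma}

\begin{proof}
Let $x_0=0$ and define
$$b(x)\coloneqq\begin{cases}p\cdot x+2\mu|x|^2/r&\text{if }|p|\ge8\mu,\\ 10\mu r(|x|/r)^\beta&\text{if }|p|<8\mu.\end{cases}$$
In both cases, $u(x,t)-b(x)\le u(0,t)+9\mu r$ for $|x|\le r$, and $u(x,t)-b(x)<u(0,t)$ for $|x|=r$. Hence, for $A,\varepsilon>0$, the function $u-b-At-\varepsilon/(t_2-t)$ attains its maximum over $\overline{B_r}\times[t_1,t_2)$ at a point with $|x|<r$. If $t>t_1$ at this point, then
$$A\le C\frac\mu r(|p|+\mu)^\gamma+\|f\|_{L^\infty}.$$
This follows from $|p|/2\le|Db|\le3|p|/2$ in the first case, and from \eqref{eq:radial} in the second. For any larger $A$, the maximum is therefore attained at $t=t_1$. Letting $\varepsilon\to0$ gives $u(0,t)\le u(0,t_1)+9\mu r+A(t-t_1)$. The same argument applies to $-u$.
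\end{proof}

Next we show that if every time slice is close to an affine function, then a single affine function works on an intrinsic cylinder.

\begin{lemma}\label{lem:flat}
There is $c_0>0$ with the following property. Let $u\in C(\overline{B_r(x_0)}\times[t_0-T,t_0])$ solve \eqref{eq:main}, and write $p(t)=P_u((x_0,t),r)$ and $p=p(t_0)$. Suppose that, for some $\mu>0$,
$$E_u((x_0,t),r)\le\mu r\ \text{ for }t\in[t_0-T,t_0],\qquad T\le c_0r^2(|p|+\mu)^{-\gamma},\qquad T\|f\|_{L^\infty}\le\mu r.$$
Then, throughout the cylinder,
$$|p(t)-p|\le60\mu\quad\text{and}\quad|u(x,t)-u(x_0,t_0)-p\cdot(x-x_0)|\le90\mu r.$$
\end{lemma}

\begin{proof}
Suppose that $|p(t)-p|\le61\mu$ on an interval $[t_1,t_0]$, and put $\rho=r/61$. For $y\in\overline{B_{r/2}(x_0)}$ and $t\in[t_1,t_0]$, we have
$$\osc_{x\in\overline{B_\rho(y)}}\big(u(x,t)-p\cdot x\big)\le\mu r+2\rho\cdot61\mu=3\mu r=183\mu\rho.$$
Lemma~\ref{lem:barrier}, with $\rho$ and $183\mu$ in place of $r$ and $\mu$, gives
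\begin{equation}\label{eq:29}
|u(y,t_0)-u(y,t_1)|\le(27+Cc_0+1)\mu r\le29\mu r
\end{equation}
if $c_0$ is small. Comparing the two slices on $B_{r/2}(x_0)$, we obtain
$$r|p(t_1)-p|=\osc_{y\in\overline{B_{r/2}(x_0)}}(p(t_1)-p)\cdot y\le2\mu r+58\mu r=60\mu r.$$
Since $p(\cdot)$ is continuous, the bound $|p(t)-p|\le60\mu$ propagates from $t_0$ to the whole interval. Thus \eqref{eq:29} holds for every $t_1$, and the second assertion follows with the constant $1+60+29$.
\end{proof}

\subsection{Uniform H\"older and Lipschitz estimates}
We apply the Ishii--Lions method \cite{IL90} to \eqref{eq:shift}; compare \cite{IS13,Att20,Wan26}. To treat all $q$ at once, we use a concave modulus whose derivative jumps over the values comparable to $|q|$.

\begin{lemma}\label{lem:holder}
Let $v$ solve \eqref{eq:shift} in $Q_1$, with $|v|,|f|\le K$ and $K\ge1$. Suppose that
$$|F(X,M)-F(Y,M)|\le\delta\|M\|\quad\text{for all }X,Y\in Q_1,\ M\in\mathcal S^n,$$
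where $0\le\delta\le\lambda/4$. Then the following hold with $C$ independent of $q$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $|v(x,t)-v(y,t)|\le C|x-y|^{1/2}$ in $Q_{3/4}$.
\item $|v(x,t)-v(x,s)|\le C|t-s|^{\kappa}$ in $Q_{1/2}$, where $\kappa=1/(4+\gamma_+)$.
\item If $q=0$ and $\delta=0$, then $|v(x,t)-v(y,t)|\le C|x-y|$ in $Q_{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(Step 1: An inequality for the modulus.)} Let $\phi$ be continuous and increasing on $[0,1/16]$, with $\phi(0)=0$ and $\phi(1/16)\ge2K$. Suppose that
\begin{equation}\label{eq:violate}
v(x_1,t_0)-v(x_0,t_0)>\phi(|x_1-x_0|)
\end{equation}
for some $X_0\in Q_{3/4}$ with $t_0<0$ and some $x_1$ with $|x_1-x_0|\le1/16$. Put $L_0=512K$ and
$$\Phi\coloneqq\phi(|x-y|)+L_0|Y-X_0|^2+j(t-s)^2-\varepsilon/t.$$
We maximize $v(X)-v(Y)-\Phi$ over
$$|y-x_0|\le\tfrac1{16},\quad|x-y|\le\tfrac1{16},\quad t\in[t_0-\tfrac18,0),\quad s\in[t_0-\tfrac18,0].$$
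For a small fixed $\varepsilon>0$, the maximum has a positive lower bound independent of $j$. At a maximum point we have $|Y-X_0|<1/16$, $r\coloneqq|x-y|<1/16$, $t\le-\varepsilon/(2K)$, and $j(t-s)^2\le2K$. For large $j$ the point is therefore interior, and uniform continuity gives
\begin{equation}\label{eq:loc}
L_0|y-x_0|^2<v(x,s)-v(y,s).
\end{equation}
In particular, $r>0$.

Let $e=(x-y)/r$. Assume for now that $\phi$ is $C^2$ near $r$ and that $p\coloneqq\phi'(r)e$ satisfies
\begin{equation}\label{eq:phi}
\phi''(r)<0,\qquad\phi'(r)\ge L,\qquad|q+p|\ge\tfrac34\max\{|q|,|p|\},
\end{equation}
where $L$ is large. The constants $C$ below do not depend on $L$. The vector $\tilde p=p-2L_0(y-x_0)$ satisfies $\frac12\max\{|q|,|p|\}\le|q+\tilde p|\le2|p|(1+|q|)$. Consequently,
\begin{equation}\label{eq:aq}
\frac1{a_q(\tilde p)}\le C\phi'(r)^{\gamma_-},\qquad\Big|\frac{a_q(p)}{a_q(\tilde p)}-1\Big|\le\frac{C|y-x_0|}{\phi'(r)}.
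\end{equation}

Apply Lemma~\ref{lem:sums} to $v+q\cdot x$, with error parameter $1$. The matrices $M=M_x-I$ and $\widetilde M=M_y+(2L_0+1)I$ satisfy
$$M\xi\cdot\xi-\widetilde M\zeta\cdot\zeta\le Z(\xi-\zeta)\cdot(\xi-\zeta),\qquad Z=\phi''(r)\,e\otimes e+\frac{\phi'(r)}r(I-e\otimes e).$$
Taking $\xi=\zeta$ gives $\widetilde M\ge M$. Taking $\xi=-\zeta=e$ then gives $\Sigma\coloneqq\tr(\widetilde M-M)\ge4|\phi''(r)|$. Moreover, $M\le(\phi'(r)/r)I$ and $\widetilde M\ge-(\phi'(r)/r)I$, so $\|M\|\le\phi'(r)/r+\Sigma$.

Since $\Phi_t+\Phi_s\ge-C$, the two viscosity inequalities yield
$$-C\le a_q(p)F(X,M_x)-a_q(\tilde p)F(Y,M_y).$$
Divide by $a_q(\tilde p)$, and use \eqref{eq:aq} and $F(Y,M_x)-F(Y,M_y)\le-\lambda\Sigma+C$. This gives
$$\lambda\Sigma\le\Big(\delta+\frac{C|y-x_0|}{\phi'(r)}\Big)\Big(\frac{\phi'(r)}r+\Sigma+1\Big)+C\phi'(r)^{\gamma_-}.$$
The first factor is at most $\lambda/2$ when $L$ is large. Hence
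\begin{equation}\label{eq:IL}
2\lambda|\phi''(r)|\le\delta\frac{\phi'(r)}r+C\frac{|y-x_0|}r+C\phi'(r)^{\gamma_-}.
\end{equation}

\noindent\textbf{(Step 2: Proof of (i).)} Take $\phi(r)=16L\sqrt r$ if $q=0$, and otherwise
$$\phi(r)=\min\big\{16L\sqrt r,\ L\sqrt r+15L\sqrt{r_0}\big\},\qquad\sqrt{r_0}=2L/|q|.$$
At the maximum point, we replace $\phi$ by a branch which realizes the minimum there. The point remains a maximum point. The first branch is used only for $r\le r_0$, where its derivative is at least $4|q|$. The second is used only for $r\ge r_0$, where its derivative is at most $|q|/4$. Thus \eqref{eq:phi} holds.

Both branches satisfy $|\phi''|=\phi'/(2r)$, so \eqref{eq:IL} gives $\phi'(r)\le C\phi'(r)^{\gamma_-}$. Since $\gamma_-<1$, this is impossible for large $L$. Hence \eqref{eq:violate} never occurs, and (i) follows from $\phi(r)\le16L\sqrt r$.

\noindent\textbf{(Step 3: Proof of (ii).)} We apply Lemma~\ref{lem:barrier} to $v(x,(1+|q|)^\gamma t)+q\cdot x$, with $r\le1/4$ and $p=q$. By (i), we can take $\mu=Cr^{-1/2}\ge1$. In terms of $v$, the conclusion reads
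\begin{align*}
|v(x,t)-v(x,s)|&\le9\mu r+\Big(C\frac\mu r\Big(\frac{|q|+\mu}{|q|+1}\Big)^\gamma+K\Big)|t-s|\\
&\le Cr^{1/2}+Cr^{-(3+\gamma_+)/2}|t-s|.
\end{align*}
Now choose $r=|t-s|^{2\kappa}/4$.

\noindent\textbf{(Step 4: Proof of (iii).)} Let $X_0\in Q_{1/2}$ and $\phi(r)=L(2r-r^{5/4})$. Then $L\le\phi'\le2L$, and \eqref{eq:phi} holds. By (i) and \eqref{eq:loc}, we have $|y-x_0|\le Cr^{1/4}$. Hence \eqref{eq:IL} gives $Lr^{-3/4}\le Cr^{-3/4}+CL^{\gamma_-}$, which is impossible for large $L$.
\end{proof}

\section{Time derivative estimates and ancient solutions}\label{sec:time}
Throughout this section, $F=F(M)$ satisfies \ref{F1}.

\subsection{A two-point Bernstein inequality}
The matrix computation in the next proof is a variant of \cite[Lemma III.1]{IL90}.

\begin{lemma}\label{lem:twopoint}
In the setting of Lemma~\ref{lem:sums}, assume that $p,\tilde p\ne0$ unless $\gamma=0$. Suppose that, for some $N,J>0$ and $N'\ge0$,
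$$H(\xi,\zeta)\le N|\xi-\zeta|^2+N'|\zeta|^2\quad\text{for all }\xi,\zeta,\qquad J\le\Phi_t-f(X).$$
Then, with $c_*=\lambda/(n\Lambda)^2$,
\begin{equation}\label{eq:twopoint}
\frac J{|p|^\gamma}+\frac{c_*}N\Big(\frac J{|p|^\gamma}\Big)^2\le\frac{-\Phi_s-f(Y)}{|\tilde p|^\gamma}+n\Lambda N'.
\end{equation}
\end{lemma}

\begin{proof}
Put $M=M_x-\varepsilon I$ and $\widetilde M=M_y+(N'+\varepsilon)I$. Then
\begin{equation}\label{eq:matrix}
M\xi\cdot\xi-\widetilde M\zeta\cdot\zeta\le N|\xi-\zeta|^2,
\end{equation}
and in particular $\widetilde M\ge M$. For small $\varepsilon$, we have $F(M)\ge J|p|^{-\gamma}-n\Lambda\varepsilon>0$. Hence the largest eigenvalue $m$ of $M$ satisfies $m\ge F(M)/(n\Lambda)>0$. Let $\zeta$ be a corresponding unit eigenvector, and take $\xi=(1+m/N)\zeta$ in \eqref{eq:matrix}. We obtain
$$(\widetilde M-M)\zeta\cdot\zeta\ge m\Big(1+\frac mN\Big)^2-\frac{m^2}N-m\ge\frac{m^2}N.$$
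Therefore
$$F(\widetilde M)\ge F(M)+\lambda\tr(\widetilde M-M)\ge F(M)+\frac{c_*}NF(M)^2.$$
On the other hand, $F(\widetilde M)\le(-\Phi_s-f(Y))|\tilde p|^{-\gamma}+n\Lambda(N'+\varepsilon)$. Let $\varepsilon\to0$.
\end{proof}

\subsection{Lipschitz estimates in time for $\gamma\ge0$}

\begin{lemma}\label{lem:timelip}
Under the hypotheses of the first part of Theorem~\ref{thm:endpoint}, the estimate \eqref{eq:timelip} holds.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:holder}(iii), translation, and scaling, we may assume that $u$ is a continuous solution on $\overline{B_2}\times[-1,0]$ and that, for a controlled constant $K\ge1$,
\begin{gather*}
\osc u\le K,\qquad|u(x,t)-u(y,t)|\le K|x-y|,\\
|f|\le K,\qquad|f(X)-f(Y)|\le K(|x-y|+|t-s|).
\end{gather*}
Since we can replace $u$ by $-u$, it suffices to prove $u(0,t)-u(0,s)\le C(t-s)$ for $-1/2<s<t<0$.

\noindent\textbf{(Step 1: The auxiliary function.)} Let $b=3+1/\gamma$ if $\gamma>0$, and $b=3$ if $\gamma=0$. Let $B\ge1$ be a large constant; the constants $c,C$ below do not depend on $B$. Set
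$$A=4BK^2,\qquad h(w)=A+\frac Bb\Big|\frac wB\Big|^b\quad(w\in\R^n),\qquad\chi(y,s)=\frac1{(1-|y|^2)(1+s)}.$$
Young's inequality gives $h(w)\ge K|w|$. For $x\in\overline{B_2}$, $y\in B_1$, and $-1<s<t<0$, define
$$\sigma\coloneqq(t-s)\chi(y,s),\qquad\Phi\coloneqq\sigma\,h\Big(\frac{x-y}\sigma\Big)-\frac\varepsilon t.$$
We claim that $W\coloneqq u(X)-u(Y)-\Phi\le0$ for all $\varepsilon>0$ if $B$ is large. Taking $x=y=0$ and $\varepsilon\to0$ then finishes the proof.

Suppose that $\sup W>0$. Since $\Phi\ge K|x-y|$, we have $W\le u(x,t)-u(x,s)$. By uniform continuity, $t-s$ is bounded away from zero on the set $\{W\ge\frac12\sup W\}$. On this set we also have $A\sigma\le K$, $\varepsilon/|t|\le K$, and $|x-y|<1$. In particular $\chi$ is bounded there, so $W$ attains its supremum at an interior point $(X,Y)$.

\noindent\textbf{(Step 2: Derivatives at the maximum point.)} Write
$$w=\frac{x-y}\sigma,\qquad p=D_x\Phi=Dh(w),\qquad g=h(w)-w\cdot p,\qquad S=A\chi(Y)\ge4K.$$
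If $w=0$, then $D_x\Phi=0$ and $D_x^2\Phi=0$, and the equation gives $S\le\Phi_t\le K$, which is false. Thus $w,p\ne0$. The Lipschitz bound for $u(\cdot,t)$ gives $|p|\le K$. Hence
$$|w|=B|p|^{\frac1{b-1}}\le BK,\qquad g=A-\Big(1-\frac1b\Big)|p||w|\in\Big[\frac{3A}4,A\Big].$$
From the definition of $\chi$, we have
$$|D_y\sigma|\le2\sigma\chi,\qquad\|D_y^2\sigma\|\le10\sigma\chi^2,\qquad-\sigma_s\le(1+\sigma)\chi.$$
Moreover, $\Phi_t\ge g\chi$, $\Phi_s=g\sigma_s$, and $\tilde p=-D_y\Phi=p-gD_y\sigma$. Put $J\coloneqq g\chi-f(X)$. Since $|x-y|+t-s\le(BK+1)\sigma$, we obtain
\begin{equation}\label{eq:first}
\frac S2\le J\le2S,\qquad-\Phi_s-f(Y)\le J+2S\sigma,\qquad|\tilde p-p|\le2S\sigma.
\end{equation}

The spatial Hessian of $\Phi$ is given by
$$H(\xi,\zeta)=\frac1\sigma D^2h(w)\eta\cdot\eta+g\,D_y^2\sigma\,\zeta\cdot\zeta,\qquad\eta=\xi-\zeta-(D_y\sigma\cdot\zeta)w.$$
As $\|D^2h(w)\|=(b-1)|p|/|w|$, we have $H(\xi,\zeta)\le N|\xi-\zeta|^2+N'|\zeta|^2$, where
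\begin{equation}\label{eq:second}
\begin{aligned}
N&=\frac{2(b-1)|p|}{\sigma|w|}=\frac{2(b-1)}{B\sigma}|p|^{1-\frac1{b-1}},\\
N'&=N|w|^2|D_y\sigma|^2+A\|D_y^2\sigma\|\le CA\sigma\chi^2\le C\sigma S^2.
\end{aligned}
\end{equation}

\noindent\textbf{(Step 3: The contradiction.)} If $\gamma=0$, then $N\le C/(B\sigma)$. Lemma~\ref{lem:twopoint} gives $cB\sigma S^2\le2S\sigma+C\sigma S^2$, which is false for large $B$.

Let $\gamma>0$. Since $1/(b-1)\le\gamma$ and $|p|\le K$, we have $N\le C|p|^{1-\gamma}/(B\sigma)$. Since $D_x^2\Phi\le NI$, the subsolution inequality at $X$ gives
$$\frac S2\le J\le n\Lambda N|p|^\gamma\le\frac{C|p|}{B\sigma}.$$
By \eqref{eq:first}, it follows that $|\tilde p-p|\le|p|/2$ for large $B$. Therefore $\tilde p\ne0$ and
$$|\tilde p|^{-\gamma}\le|p|^{-\gamma}\Big(1+\frac{CS\sigma}{|p|}\Big)\le C|p|^{-\gamma}.$$
We insert these bounds, \eqref{eq:first}, and \eqref{eq:second} into \eqref{eq:twopoint}, and cancel $J|p|^{-\gamma}$. The result is
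$$cB\frac{\sigma S^2}{|p|^{1+\gamma}}\le C\frac{\sigma S^2}{|p|^{1+\gamma}}+C\frac{\sigma S}{|p|^\gamma}+C\sigma S^2\le C\frac{\sigma S^2}{|p|^{1+\gamma}},$$
where we used $S\ge1$ and $|p|\le K$. This is false for large $B$.
\end{proof}

\subsection{Ancient solutions}

\begin{theorem}\label{thm:ancient}
Let $\gamma>-1$, $0<\alpha<\min\{1,1/(1+\gamma)\}$, and $K\ge1$. Let $u\in C(\R^n\times(-\infty,0])$ solve $u_t=|Du|^\gamma F(D^2u)$, and suppose that
\begin{equation}\label{eq:growth}
E_u(X,R)\le KR^{1+\alpha}\quad\text{for all }X\in\R^n\times(-\infty,0]\text{ and }R\ge1.
\end{equation}
Then $u$ does not depend on $t$.
\end{theorem}

\begin{proof}
\textbf{(Case 1: $\gamma\ge0$.)} In this case constants may depend on $u$. By \eqref{eq:slopes}, we have $|P_u(O,R)|\le CR^\alpha$ for $R\ge1$. Lemma~\ref{lem:flat} with $\mu=KR^\alpha$ gives $|u-u(O)|\le CR^{1+\alpha}$ in $B_R\times[-cR^{2-\alpha\gamma},0]$. Using this with a fixed multiple of $R$, we see that the functions
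$$u_R(x,t)\coloneqq R^{-1-\alpha}\big(u(Rx,R^{2-\alpha\gamma}t)-u(O)\big),\qquad R\ge1,$$
are uniformly bounded in $Q_1$. They solve the homogeneous equation with the operators $R^{1-\alpha}F(R^{\alpha-1}M)$, which satisfy \ref{F1}. By Lemma~\ref{lem:timelip}, for fixed $x,t,s$ and large $R$,
$$|u(x,t)-u(x,s)|\le CR^{\alpha(1+\gamma)-1}|t-s|.$$
The right-hand side tends to zero as $R\to\infty$.

\noindent\textbf{(Case 2: $-1<\gamma<0$.)} We first derive three estimates whose constants do not depend on the base point. Since $\gamma<0$, Lemma~\ref{lem:flat} applies with $r=R\ge1$, $\mu=KR^\alpha$, and $T=c_0R^2$. Hence
\begin{equation}\label{eq:long}
|u(y,t)-u(y,s)|\le C\big(1+|t-s|^{\frac{1+\alpha}2}\big).
\end{equation}
Next fix $(y,t)$, and put $q=P_u((y,t),1)$ and $m=m(y,t)\coloneqq|q|$. By \eqref{eq:slopes},
$$|P_u((y,t),R)-q|\le CR^\alpha\quad\text{and}\quad|P_u((y,t),R)|+KR^\alpha\ge c(1+m)\quad\text{for }R\ge1.$$
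Thus Lemma~\ref{lem:flat}, with one fixed large $R$, shows that
$$v(x',t')\coloneqq u\big(y+x',t+(1+m)^{-\gamma}t'\big)-u(y,t)-q\cdot x'$$
satisfies $|v|\le C$ in $Q_1$. This function solves \eqref{eq:shift} with $f=0$. Lemma~\ref{lem:holder} yields
\begin{alignat}{2}
|u(x,t)-u(y,t)|&\le m|x-y|+C|x-y|^{1/2}&\quad&\text{if }|x-y|\le\tfrac12,\label{eq:space}\\
|u(y,t)-u(y,s)|&\le C\big((1+m)^\gamma(t-s)\big)^\kappa&\quad&\text{if }0\le(1+m)^\gamma(t-s)<\tfrac14.\label{eq:slow}
\end{alignat}

Suppose that $u$ depends on $t$. After replacing $u$ by $-u$ if necessary, we find $\varepsilon>0$, $y_0$, and $s_0<t_0<0$ such that
$$U(y,t,s)\coloneqq u(y,t)-u(y,s)-\varepsilon(t-s)\qquad(s\le t)$$
satisfies $U(y_0,t_0,s_0)\ge4\varepsilon$. By \eqref{eq:long} and $\alpha<1$, the function $U$ is bounded above, and there is $T$ such that $U\le0$ whenever $t-s\ge T$. Applying \eqref{eq:slow} for $t-s\le T$, and using $\gamma<0$, we find $m_0$ such that
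\begin{equation}\label{eq:steep}
U(y,t,s)\le\varepsilon\quad\text{whenever }m(y,t)\ge m_0.
\end{equation}
In particular, $m(y_0,t_0)<m_0$. With $C$ as in \eqref{eq:space}, fix $L$ so large that $m_0r+Cr^{1/2}-Lr^\beta$ is at most $\varepsilon$ on $[0,1/2]$ and at most $-\sup U$ at $r=1/2$.

For $\delta>0$, let
$$\Phi\coloneqq\varepsilon(t-s)+L|x-y|^\beta+\delta\Big(\sqrt{1+|y|^2}-s-\frac1t\Big),$$
and consider $W\coloneqq u(X)-u(Y)-\Phi$ on the set
$$\{s\le t<0,\ |x-y|\le\tfrac12,\ m(y,t)\le m_0\}.$$
For small $\delta$, we have $\sup W\ge3\varepsilon$. The supremum is attained, because $m$ is continuous and the last term of $\Phi$ makes the superlevel sets of $W$ compact. By \eqref{eq:space}, \eqref{eq:steep}, and the choice of $L$, we have $W\le2\varepsilon$ wherever $s=t$, $|x-y|=1/2$, or $m(y,t)=m_0$. The maximum point is therefore an unconstrained local maximum.

At this point $\Phi_t\ge\varepsilon$, so \eqref{eq:radial} gives $\varepsilon\le CL^{1+\gamma}|x-y|^{2+2\gamma}$. Hence $p=D_x\Phi$ lies in a compact subset of $\R^n\setminus\{0\}$ which does not depend on $\delta$. Moreover, $|\tilde p-p|\le\delta$ and $-\Phi_s=\varepsilon+\delta$. For small $\delta$, Lemma~\ref{lem:twopoint} applies with $J=\varepsilon$, $N=\beta(\beta-1)L$, and $N'=\delta$. It gives
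$$\frac\varepsilon{|p|^\gamma}+\frac{c_*}N\frac{\varepsilon^2}{|p|^{2\gamma}}\le\frac{\varepsilon+\delta}{|\tilde p|^\gamma}+n\Lambda\delta.$$
Letting $\delta\to0$ along a sequence for which $p$ converges, we reach a contradiction.
\end{proof}

\section{$C^{1,\alpha}$-regularity via blow-up}\label{sec:blowup}
\subsection{Uniform $C^{1,\alpha}$-estimates in space}
For $X\in Q_1$, let $d(X)\coloneqq\min\{1-|x|,1+t\}$.

\begin{lemma}\label{lem:excess}
Let $\gamma>-1$, let $F$ satisfy \ref{F1} and \ref{F2} with an admissible pair $(\bar\alpha,\bar C)$, and let $0<\alpha<\bar\alpha$. Let $u$ solve \eqref{eq:main} in $Q_1$ with $|u|,|f|\le K$. Assume one of the following:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\alpha<1/(1+\gamma)$;
\item $\alpha=1/(1+\gamma)$ and $|u(x,t)-u(x,s)|\le K|t-s|$ in $Q_1$.
\end{enumerate}
Then
$$E_u(X,r)\le C\Big(\frac r{d(X)}\Big)^{1+\alpha}\quad\text{for all }X\in Q_1\text{ and }0<r\le d(X)/2,$$
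where $C$ depends only on $n,\lambda,\Lambda,\gamma,\omega,\bar\alpha,\bar C,\alpha$, and $K$.
\end{lemma}

\begin{proof}
\textbf{(Step 1: Choice of the scales.)} Suppose that the assertion fails. Then there are $u_k,F_k,f_k$, satisfying the hypotheses with the same data, and $\rho_k>0$ such that
$$N_k\coloneqq\sup\Big\{\Big(\frac{d(X)}r\Big)^{1+\alpha}E_{u_k}(X,r):X\in Q_1,\ \rho_k\le r\le\frac{d(X)}2\Big\}\to\infty.$$
Each $N_k$ is finite because $E_{u_k}\le C$. Choose $(X_k,r_k)$ at which the expression is at least $N_k/2$, and set
$$d_k=d(X_k),\quad p_k=P_{u_k}(X_k,r_k),\quad\mu_k=\frac{E_{u_k}(X_k,r_k)}{r_k},\quad T_k=r_k^2(|p_k|+\mu_k)^{-\gamma}.$$
Thus
\begin{equation}\label{eq:mu}
\tfrac12N_k(r_k/d_k)^{1+\alpha}\le\mu_kr_k\le N_k(r_k/d_k)^{1+\alpha}.
\end{equation}
Since $\mu_kr_k\le C$, we have $r_k/d_k\to0$. We claim that
\begin{equation}\label{eq:T}
T_k\le Cr_k\quad\text{and}\quad\frac{T_k}{\mu_kr_k}\le CN_k^{-1-\gamma}\to0.
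\end{equation}

If $\gamma\ge0$, then $\mu_k\ge N_kr_k^\alpha/2$ gives
$$T_k\le Cr_k^{2-\alpha\gamma},\qquad\frac{T_k}{\mu_kr_k}\le r_k\mu_k^{-1-\gamma}\le Cr_k^{1-\alpha(1+\gamma)}N_k^{-1-\gamma},$$
and \eqref{eq:T} follows from $\alpha(1+\gamma)\le1$. If $\gamma<0$, then $|p_k|+\mu_k\le C/r_k$ gives $T_k\le Cr_k^{2+\gamma}\le Cr_k$. Moreover, \eqref{eq:slopes} on $[r_k,d_k/2]$ and \eqref{eq:mu} give $|p_k|+\mu_k\le CN_k/d_k$. Hence
$$\frac{T_k}{\mu_kr_k}\le Cr_k^{1-\alpha}d_k^{1+\alpha+\gamma}N_k^{-1-\gamma}\le CN_k^{-1-\gamma}.$$

\noindent\textbf{(Step 2: Compactness.)} Define
$$v_k(x,t)\coloneqq\frac{u_k(x_k+r_kx,t_k+T_kt)-u_k(X_k)-r_kp_k\cdot x}{\mu_kr_k}.$$
This function solves \eqref{eq:shift} with $q_k=p_k/\mu_k$, the operator
$$\widetilde F_k(X,M)=\frac{r_k}{\mu_k}F_k\Big(x_k+r_kx,t_k+T_kt,\frac{\mu_k}{r_k}M\Big),$$
and a source term bounded by $KT_k/(\mu_kr_k)\to0$. By \eqref{eq:T} and $r_k/d_k\to0$, each bounded subset of $\R^n\times(-\infty,0]$ corresponds, for large $k$, to points of $Q_1$ with $d\ge d_k/2$. The definition of $N_k$ and \eqref{eq:mu} therefore give
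\begin{equation}\label{eq:vk}
E_{v_k}(O,1)=1\quad\text{and}\quad E_{v_k}(X,R)\le8R^{1+\alpha},
\end{equation}
for $X$ and $R\ge1$ in any given bounded sets, once $k$ is large.

Fix $R\ge1$, and let $p=P_{u_k}(X_k,Rr_k)$ and $\mu=8R^\alpha\mu_k$. By \eqref{eq:slopes}, we have $|p-p_k|\le CR^\alpha\mu_k$, and so
$$c(|p_k|+\mu_k)\le|p|+\mu\le CR^\alpha(|p_k|+\mu_k).$$
Since $\alpha\gamma_+<1$, it follows that $c_0(Rr_k)^2(|p|+\mu)^{-\gamma}\ge c_1RT_k$, with $c_1>0$ independent of $R$ and $k$. We apply Lemma~\ref{lem:flat} to $u_k$ with radius $Rr_k$ and $T=c_1RT_k$. Its condition on the source holds for large $k$ by \eqref{eq:T}. We obtain
\begin{equation}\label{eq:vbound}
|v_k|\le CR^{1+\alpha}\quad\text{in }B_R\times[-c_1R,0]\text{ for large }k.
\end{equation}

By \ref{F2}, we have $|\widetilde F_k(X,M)-\widetilde F_k(O,M)|\le\omega(Cr_k|X|)\|M\|$. Thus Lemma~\ref{lem:holder} applies to $v_k$ on any fixed unit cylinder when $k$ is large. Along a subsequence, $v_k\to v$ locally uniformly in $\R^n\times(-\infty,0]$, and $\widetilde F_k\to G=G(M)$ locally uniformly. The operator $G$ satisfies \ref{F1}, and $(\bar\alpha,\bar C)$ is admissible for it. The limit $v$ satisfies \eqref{eq:vk} and \eqref{eq:vbound} for all $X$ and all $R\ge1$.

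\noindent\textbf{(Step 3: The limit is affine.)} We may assume that either $q_k\to q$ or $|q_k|\to\infty$. In the first case, Lemma~\ref{lem:stab} shows that $w(x,t)\coloneqq v(x,(1+|q|)^\gamma t)+q\cdot x$ solves $w_t=|Dw|^\gamma G(D^2w)$. In the second case, $w\coloneqq v$ solves $w_t=G(D^2w)$. In both cases $E_w(O,1)=1$, and \eqref{eq:growth} holds with constant $8$.

Under (a), Theorem~\ref{thm:ancient}, with exponent $\gamma$ or $0$, shows that $w$ is independent of $t$. Under (b) the same is true, because $v_k$ is Lipschitz in $t$ with constant $KT_k/(\mu_kr_k)\to0$. By Lemma~\ref{lem:cut}, we have $G(D^2w)=0$ in $\R^n$. Applying Definition~\ref{def:adm} to $R^{-2}w(Rx)$ and using \eqref{eq:vbound}, we find
$$[Dw]_{C^{\bar\alpha}(B_{R/2})}\le\bar CR^{-1-\bar\alpha}\|w\|_{L^\infty(B_R)}\le CR^{\alpha-\bar\alpha}\to0\quad\text{as }R\to\infty.$$
Thus $w$ is affine, which contradicts $E_w(O,1)=1$.
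\end{proof}

Under the hypotheses of Lemma~\ref{lem:excess}, we have $E_u(X,r)\le Cr^{1+\alpha}$ for $X\in Q_{7/8}$ and $r\le1/16$. By \eqref{eq:slopes}, the slopes $P_u(X,r)$ converge as $r\to0$, and $u(\cdot,t)$ has a first-order Taylor expansion at $x$ with remainder at most $C|y-x|^{1+\alpha}$. Comparing the expansions at nearby points, we obtain, in $Q_{7/8}$,
\begin{equation}\label{eq:spatial}
|Du|\le C,\qquad|Du(X)-P_u(X,r)|\le Cr^\alpha,\qquad|Du(x,t)-Du(y,t)|\le C|x-y|^\alpha.
\end{equation}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:endpoint}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of \eqref{eq:spatial}, only the estimates in time remain. Let $X=(x,t)\in Q_{3/4}$ and $0<r\le1/16$, and suppose that
\begin{equation}\label{eq:window}
0\le t-s\le c\,r^2\big(|Du(X)|+r^\alpha\big)^{-\gamma}.
\end{equation}
The right-hand side is at most $Ccr^{1+\alpha}$. If $c$ is small, Lemma~\ref{lem:flat} therefore applies within $Q_{7/8}$, with $\mu=Cr^\alpha$. Together with \eqref{eq:spatial}, it gives
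\begin{equation}\label{eq:intime}
|Du(x,t)-Du(x,s)|\le Cr^\alpha,\qquad|u(x,t)-u(x,s)|\le Cr^{1+\alpha}.
\end{equation}
Now let $X\in Q_{1/2}$ and $s<t$. Since $u$ and $Du$ are bounded, we may assume that $t-s$ is smaller than any fixed constant.

\noindent\textbf{(Case 1: $\gamma\le0$ or $Du(X)=0$.)} Condition \eqref{eq:window} holds if $cr^{2-\alpha\gamma}=t-s$. Then \eqref{eq:intime} gives the exponents $\alpha/(2-\alpha\gamma)$ and $(1+\alpha)/(2-\alpha\gamma)$. In particular, the theorem is now proved for $\gamma=0$.

\noindent\textbf{(Case 2: $\gamma>0$ and $m\coloneqq|Du(X)|>0$.)} For a small fixed $\eta>0$, put
$$r_0=(\eta m)^{1/\alpha},\qquad c_2=c(1+\eta^{-1})^{-\gamma},\qquad T_0=c_2r_0^{2-\alpha\gamma}.$$
By \eqref{eq:spatial} and \eqref{eq:intime}, we can choose $\eta$ so that $r_0\le1/16$, $Q\coloneqq B_{r_0}(x)\times(t-T_0,t]\subset Q_{3/4}$, and
$$|Du-Du(X)|\le Cr_0^\alpha=C\eta m\le m/2\quad\text{in }Q.$$
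If $t-s\ge T_0/4$, define $r\ge r_0$ by $c_2r^{2-\alpha\gamma}=4(t-s)$. Then \eqref{eq:window} holds, and we conclude as in Case~1.

Suppose that $\vartheta\coloneqq(t-s)/T_0<1/4$. The function
$$\tilde u(y,\tau)\coloneqq r_0^{-1-\alpha}\big(u(x+r_0y,t+T_0\tau)-u(X)\big)$$
satisfies $|\tilde u|\le C$ and $1/(2\eta)\le|D\tilde u|\le3/(2\eta)$ in $Q_1$. At points of $Q$ and for $r\le r_0$, the right-hand side of \eqref{eq:window} is at least $c'(r/r_0)^2T_0$. Hence \eqref{eq:spatial} and \eqref{eq:intime} give a uniform H\"older modulus for $D\tilde u$ in $Q_1$.

Every test function touching $\tilde u$ has gradient $D\tilde u$ at the contact point. Thus $\tilde u_\tau=\widetilde F(y,\tau,D^2\tilde u)+\tilde f$, where $|\tilde f|\le Cr_0^{1-\alpha(1+\gamma)}\le C$ and
$$\widetilde F(y,\tau,M)=c_2|D\tilde u(y,\tau)|^\gamma\,r_0^{1-\alpha}F\big(x+r_0y,t+T_0\tau,r_0^{\alpha-1}M\big).$$
This operator satisfies \ref{F1} and \ref{F2} with controlled constants and modulus, and $(\bar\alpha,\bar C)$ is admissible for it. The theorem for $\gamma=0$, with exponent $\alpha'$, gives
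\begin{align*}
|Du(x,t)-Du(x,s)|&\le Cr_0^\alpha\vartheta^{\frac{\alpha'}2}\le CT_0^{\frac\alpha{2-\alpha\gamma}}\vartheta^{\frac{\alpha'}2}\le C(t-s)^{\theta_1},\\
|u(x,t)-u(x,s)|&\le Cr_0^{1+\alpha}\vartheta^{\frac{1+\alpha'}2}\le CT_0^{\frac{1+\alpha}{2-\alpha\gamma}}\vartheta^{\frac{1+\alpha'}2}\le C(t-s)^{\theta_2},
\end{align*}
since $T_0,\vartheta\le1$ and $T_0\vartheta=t-s$. This proves \eqref{eq:mainest}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:endpoint}]
The estimate \eqref{eq:timelip} is Lemma~\ref{lem:timelip}. Suppose that $\alpha\coloneqq1/(1+\gamma)<\bar\alpha$. After adjusting the radii of the cylinders, Lemma~\ref{lem:excess}(b) gives \eqref{eq:spatial} with this $\alpha$. By \eqref{eq:timelip} and the definition of $P_u$,
$$|Du(x,t)-Du(x,s)|\le Cr^\alpha+|P_u((x,t),r)-P_u((x,s),r)|\le Cr^\alpha+C\frac{|t-s|}r.$$
Choosing $r=|t-s|^{1/(1+\alpha)}/16$ yields \eqref{eq:endpoint}, because $\alpha/(1+\alpha)=1/(2+\gamma)$.
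\end{proof}

\subsection{Proof of Theorem~\ref{thm:example}}
First let $\gamma\ge0$, and put $m=1+\gamma$, $k=1+1/m$, and $a=m^{1/m}/k$. For each constant $\ell>0$, the function $\ell t+a\ell^{1/m}|x_1|^k$ solves $u_t=|Du|^\gamma\Delta u$. As in the classical logarithmic examples for the Poisson equation, we let $\ell$ diverge slowly.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
For $z\in[0,1]$ and $t\in[-1,0]$ with $\rho\coloneqq z-t>0$, define
$$\ell=\ell(\rho)\coloneqq\Big(\log\frac R\rho\Big)^{1/2},\qquad V(z,t)\coloneqq\ell t+a\ell^{1/m}z,$$
where $R$ is a large constant. Set $V(0,0)=0$ and $u(x,t)\coloneqq V(|x_1|^k,t)$. Then $u\in C(\overline{Q_1})$.

For $\theta\in\{1,1/m\}$, we have $\rho|(\ell^\theta)'|+\rho^2|(\ell^\theta)''|\le C/\ell$. Since $z,|t|\le\rho$, it follows that
$$V_t=\ell+O(\ell^{-1}),\qquad V_z=a\ell^{1/m}+O(\ell^{-1}),\qquad zV_{zz}=O(\ell^{-1}),$$
with constants independent of $R$. In particular, $V_z>0$ if $R$ is large. Moreover,
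$$D_1u=k\operatorname{sgn}(x_1)|x_1|^{1/m}V_z,\qquad\tfrac1m|D_1u|^\gamma D_1u=x_1(V_z/a)^m.$$
Differentiating the last identity for $x_1\ne0$, we obtain $|Du|^\gamma\Delta u=\Theta(|x_1|^k,t)$, where
$$\Theta\coloneqq\Big(\frac{V_z}a\Big)^m+\frac{km}a\Big(\frac{V_z}a\Big)^{m-1}zV_{zz}=\ell+O(\ell^{-1/m}).$$
We fix $R$ so large that $\Theta>0$. The function $V_t-\Theta$ is continuous where $\rho>0$, and it is $O(\ell^{-1/m})$, so it tends to zero as $\rho\to0$. Hence $f(x,t)\coloneqq(V_t-\Theta)(|x_1|^k,t)$ extends to a function in $C(\overline{Q_1})$. The equation holds classically where $x_1\ne0$.

\noindent\textbf{(Case 1: $\gamma>0$.)} Near a point with $x_1=0$ and $t<0$, the function $u$ is $C^1$, and $Du=0$ at that point. No $C^2$ function touches $u$ from above there, since $k<2$ and $V_z>0$. If $\varphi$ touches $u$ from below, then $D\varphi=0$ and $\varphi_t=V_t=f+\Theta>f$. Thus $u$ is a viscosity solution in $Q_1$. Finally,
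$$\frac{|Du(x,0)-Du(0,0)|}{|x_1|^{1/(1+\gamma)}}=kV_z(|x_1|^k,0)\to\infty\quad\text{as }x_1\to0.$$

\noindent\textbf{(Case 2: $-1<\gamma\le0$.)} Let $w=(t+x_1^2/2)\,\ell(x_1^2-t)$ be the function constructed above for $m=1$. It is smooth where $\rho=x_1^2-t>0$, and $w_t-\Delta w$ extends continuously to $\overline{Q_1}$. Also $|Dw|\le C\rho^{1/2}\ell$ and $|\Delta w|\le C\ell$. For small $\varepsilon>0$, the function $u\coloneqq x_1+\varepsilon w$ satisfies $1/2\le|Du|\le3/2$, and
$$f\coloneqq u_t-|Du|^\gamma\Delta u=\varepsilon(w_t-\Delta w)+\varepsilon(1-|Du|^\gamma)\Delta w.$$
The last term is $O(\rho^{1/2}\ell^2)$, so $f$ extends continuously to $\overline{Q_1}$. However, $u(x,0)=x_1+\frac\varepsilon2x_1^2\,\ell(x_1^2)$ is not of class $C^{1,1}$ near the origin.
\end{proof}

\end{document}
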